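\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}\ }

\title{Minimum Cuts in Directed Graphs via One Flow Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a minimum cut of an edge-weighted directed graph
with $n$ vertices and $m$ edges can be found in $\tO(n^2)$ time. This implies
the $\tO(nm^{2/3}+n^2)$ bound of Cen, Li, Nanongkai, Panigrahi, Quanrud and
Saranurak. The only black box is the maxflow algorithm that they use.

The proof simplifies the recent algorithm of Fleischmann, Li, Saranurak and
Wang, which resamples an arborescence using a flow network and then runs a
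separate procedure to recover the cut. We show that the network does both
jobs: whenever it has no feasible flow, it exhibits a light cut. The algorithm
becomes a single loop, with no recovery procedure, no prior estimate of the
mincut value, and no arborescence packing of the input graph, even in the
analysis.
\end{abstract}

\section{Introduction}

A \emph{minimum cut} (mincut) of an edge-weighted\footnote{As in
\cite{CLN21}, weights are polynomially bounded integers. Parallel edges are
merged, so $m\le n^2$. The notation $\tO$ hides polylogarithmic factors, and
``whp'' means with probability $1-n^{-c}$ for any desired constant $c$.}
directed graph splits the vertices into two non-empty sides so that the edges
from the first side to the second are as light as possible in total. In the
\emph{$s$-mincut} problem, the first side must contain a given root $s$. It is
enough to solve the rooted problem: for any $s$, the lighter of the $s$-mincuts
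of the graph and of its reversal gives a mincut.

The $\tO(mn)$ bound of Hao and Orlin~\cite{HO94} stood until Cen et
al.~\cite{CLN21} obtained $\tO(nm^{2/3}+n^2)$. Their proof sparsifies the
graph, packs arborescences in the sparsifier, and recovers the mincut from an
arborescence that crosses it once. Recently, Fleischmann, Li, Saranurak and
Wang~\cite{FLSW26} reached $m^{1+o(1)}$ time. They replace the first two stages
by an iterative sampler and keep the third. Theirs is the simplest earlier
proof of the bound of Cen et al.\ that we know, and it is our starting point.

\subsection{Our Results}

We prove the main theorem of \cite{CLN21} in the following stronger form.

\begin{theorem}\label{thm:main}
An $s$-mincut, and hence a mincut, of an edge-weighted directed graph with $n$
vertices and $m$ edges can be found whp by a Monte Carlo algorithm in
$\tO(n^2)$ time. In particular, $\tO(nm^{2/3}+n^2)$ time suffices.
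\end{theorem}

The proof relies on one outside result, the maxflow algorithm also used in
\cite{CLN21}.

\begin{theorem}[\cite{BLL21}]\label{thm:flow}
In a network with $N$ nodes, $M$ arcs and polynomially bounded integer
capacities, an integral maximum flow can be computed whp in $\tO(M+N^{3/2})$
time.
\end{theorem}

\noindent\emph{Remark:} The $n^2$ term comes only from our elementary way of
splitting a graph with $2(n-1)$ edges into two arborescences.
Tarjan~\cite{Tar76} does this in $\tO(n)$ time. With his routine, our algorithm
takes $\tO(m+n^{3/2})$ time. With almost-linear maxflow~\cite{CKL22} as well,
it takes $m^{1+o(1)}$ time, matching \cite{FLSW26}.

\paragraph{Related Work.}
Gabow~\cite{Gab95} used tree packings to find a directed mincut of value
$\lambda$ in $\tO(m\lambda)$ time. Karger~\cite{Kar00} solved the undirected
problem in near-linear time through trees that cross the mincut few times.
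Almost-linear-time approximations for directed graphs appear in
\cite{JLSW25,Mos25,Qua25}. Cen et al.\ also approximate vertex cuts, which we
do not consider.

\subsection{Our Techniques}

An \emph{$s$-arborescence} is a spanning tree directed away from $s$. It
crosses every $s$-cut, and a cut \emph{$1$-respects} it if it crosses exactly
once. Fleischmann et al.\ attach a flow network to an arborescence $T$, with a
demand parameter that we call $\tau$. Their algorithm proceeds as follows.
\begin{itemize}
\item[(a)] Choose $\tau$ slightly below the mincut value $\lambda$. Then $\tau$
arborescences can be packed in the graph, by Edmonds' theorem, and Hall's
theorem turns this packing into a feasible flow.
\item[(b)] Round a feasible flow to a random edge set $F$, split $T+F$ into two
arborescences, and keep one at random. Repeat $O(\log n)$ times.
\item[(c)] The mincut now $1$-respects $T$ with constant probability. Run the
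recovery algorithm of \cite{CLN21}, and repeat everything to amplify.
\end{itemize}
We keep their network and step (b). Lemma~\ref{lem:cover} and the plan of
Lemma~\ref{lem:resample} are theirs, and we reprove both. Our contribution is
to remove (a) and (c).

\paragraph{Cut or flow.}
We do not try to guarantee feasibility. We raise $\tau$ until the network
becomes infeasible, and show that its minimum cut then yields a cut of the
input graph of weight less than $\tau$ (Lemma~\ref{lem:cutflow}). So at the
largest feasible $\tau$ we hold both a flow and a cut of weight at most $\tau$.
The cut proves that $\tau\ge\lambda$, which is all that step (b) needs. If the
mincut $1$-respects $T$, the flow proves that $\tau\le\lambda$, so the cut in
hand is already optimal. Moreover, since $\tau\geq\lambda$, the expected number
of crossings tends to exactly $1$, and one run succeeds whp.

\paragraph{Elementary subroutines.}
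The remaining tools are classical ideas, which we prove in the form needed. We
round the flow by halving it along cycles, as in~\cite{Gab76,Coh95}. We split
$T+F$ by a special case of Lov\'asz's greedy proof~\cite{Lov76} of Edmonds'
theorem~\cite{Edm73}. We represent tree paths through centroids, as
in~\cite{AS87}, and merge edge nodes in the spirit of~\cite{Gol84}. This leaves
$O(n\log n)$ nodes, against $\Theta(m)$ in \cite{FLSW26}, which is why
Theorem~\ref{thm:flow} is fast enough.

\section{Minimum Cut Algorithm in Edge-weighted Directed Graphs}

Let $G=(V,E)$ have weights $w$, root $s$ and $n\ge2$ vertices. We identify an
$s$-cut with its sink side, so a \emph{cut} is a non-empty set
$X\subseteq V\setminus\{s\}$. Let $\partial^-(X)$ be the set of edges entering
$X$ and $\delta^-(X)$ its weight. Fix a minimum cut $X^*$ and put
$\lambda=\delta^-(X^*)$. Delete loops, edges of weight zero and edges into $s$.
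If some vertices are now unreachable from $s$, they form a cut of weight zero,
so we assume that an $s$-arborescence exists. For an $s$-arborescence $T$, let
\[
  \chi(T)=|T\cap\partial^-(X^*)|\ \ge\ 1 .
\]

\begin{theorem}\label{thm:reduction}
An $s$-mincut can be found whp using $O(\log^2 n)$ maxflow calls on networks
with $O(n\log n)$ nodes and $O(m+n\log n)$ arcs, and $\tO(n^2)$ further time.
\end{theorem}

Together with Theorem~\ref{thm:flow}, this gives Theorem~\ref{thm:main}.

\paragraph{The network.}
Let $T$ be an $s$-arborescence. For $e=(u,v)\in E$, let $P(e)$ be the set of
edges of $T$ on the undirected tree path between $u$ and $v$. The network of
$T$ is acyclic and has
\begin{itemize}
\item a source $a_v$ for each vertex $v\ne s$, and a sink $b_t$ for each edge
$t\in T$;
\item a node $y_e$ for each edge $e=(u,v)\in E$, whose only incoming arc comes
from $a_v$ and has capacity $w(e)$;
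\item arcs of infinite capacity, arranged so that $y_e$ can reach $b_t$ if and
only if $t\in P(e)$.
\end{itemize}
One may picture a direct arc from $y_e$ to each such $b_t$. To save space, we
route these connections through auxiliary nodes (Section~\ref{sec:small}), so
that there are $O(m+n\log n)$ arcs in all.

For an integer $\tau\ge1$, a \emph{$\tau$-flow} is a non-negative integral flow
$f$ in which every source sends $\tau$ units and every sink receives $\tau$
units. It need not obey the capacities. We write $f(e)$ for the flow through
$y_e$, and call $f$ \emph{feasible} if $f(e)\le w(e)$ for all $e$. For example,
sending one unit from $a_v$ through $y_t$ to $b_t$ for each $t=(u,v)\in T$
gives a feasible $1$-flow $f_T$.

The algorithm rests on three lemmas, which we use first and prove afterwards.

\begin{lemma}\label{lem:cover}
If exactly one edge of $T$ enters the cut $X$, then every $\tau$-flow $f$
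satisfies $f(\partial^-(X))\ge\tau$.
\end{lemma}

\begin{lemma}\label{lem:cutflow}
Given $T$ and a polynomially bounded integer $\tau\geq 1$, we can find either a
feasible $\tau$-flow or a cut $X$ with $\delta^-(X)<\tau$. This takes one
maxflow call of the size in Theorem~\ref{thm:reduction} and $\tO(m)$ further
time.
\end{lemma}

\begin{lemma}\label{lem:resample}
Given $T$ and a feasible $\tau$-flow with $\tau\ge\lambda$, we can sample in
$\tO(n^2)$ time an $s$-arborescence $T'$ of $G$ with
$\Ex[\chi(T')-1]\le\frac34(\chi(T)-1)$.
\end{lemma}

\paragraph{The algorithm.}
Start with any $s$-arborescence $T$, and repeat the following two steps
$r=\Theta(\log n)$ times.
\begin{enumerate}
\item By binary search with Lemma~\ref{lem:cutflow}, find an integer $\tau$, a
feasible $\tau$-flow $f$, and a cut $X$ with $\delta^-(X)\le\tau$.
\item Replace $T$ by the arborescence that Lemma~\ref{lem:resample} samples
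from $T$ and $f$.
\end{enumerate}
Return the last cut $X$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may assume that the maxflow calls never err, at the cost of adding their
error probabilities to ours.

The binary search keeps integers $\tau<\tau'$, a feasible $\tau$-flow, and a
cut lighter than $\tau'$. It starts from $\tau=1$ with $f_T$, and from
$\tau'=w(E)+1$ with any cut. Lemma~\ref{lem:cutflow}, applied at the midpoint,
moves one of the two ends there. After $O(\log n)$ calls we have
$\tau'=\tau+1$, which completes Step~1. The bounds on time and calls follow.

In every round $\lambda\le\delta^-(X)\le\tau$, so Lemma~\ref{lem:resample}
applies. As $\chi-1$ is a non-negative integer, initially below $n$, the
arborescence $T$ at the start of the last round satisfies
\[
  \Pr[\chi(T)\neq1]\ \le\ \Ex[\chi(T)-1]\ \le\ n\,(3/4)^{r-1}.
\]
So $\chi(T)=1$ whp. In that case, Lemma~\ref{lem:cover} and the feasibility of
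$f$ give
\[
  \delta^-(X)\ \le\ \tau\ \le\ f(\partial^-(X^*))\ \le\ \lambda. \qedhere
\]
\end{proof}

\paragraph{Organization of the rest of this section.}
Section~\ref{sec:cutflow} proves Lemmas~\ref{lem:cover} and~\ref{lem:cutflow},
and Section~\ref{sec:resample} proves Lemma~\ref{lem:resample}.
Section~\ref{sec:small} builds the network within the stated size.

\subsection{Cut or Flow Given an Arborescence}\label{sec:cutflow}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Of the $|X|$ tree edges with head in $X$, all but one lie inside $X$, so those
$|X|-1$ edges form a spanning tree of $X$. If $e$ has both ends in $X$, then
$P(e)$ lies in this spanning tree. Hence such edges $e$ carry at most
$\tau(|X|-1)$ units in total. The sources $a_v$ with $v\in X$ send $\tau|X|$
units, so at least $\tau$ units use edges entering $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cutflow}]
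Join a super-source to every $a_v$, and every $b_t$ to a super-sink, by arcs of
capacity $\tau$. Compute an integral maximum flow and a minimum cut of this
network, as in Section~\ref{sec:small}. If the flow has value $\tau(n-1)$, it
is a feasible $\tau$-flow.

Otherwise, let $A$ be the set of vertices $v$, and $D$ the set of tree edges
$t$, whose nodes $a_v$ and $b_t$ lie on the source side of the minimum cut. Let
$B$ be the set of edges $e$ with head in $A$ and $P(e)\not\subseteq D$. For
$e\in B$, the node $y_e$ reaches the sink side along infinite arcs, so it lies
on the sink side and its incoming arc is cut. Therefore
$\tau(n-1-|A|)+\tau|D|+w(B)<\tau(n-1)$, that is,
\[
  w(B)<\tau\,(|A|-|D|).
\]
Consider the components $C$ of the undirected forest $(V,D)$, and let $k$ be
the number of those contained in $A$. A component $C$ has $|C|-1$ edges, so
\[
  |A|-|D|=\sum_C\bigl(1-|C\setminus A|\bigr)\le k .
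\]
Thus $w(B)<\tau k$, and in particular $k\ge1$. Each of these $k$ components is
a cut, because $s\notin A$. An edge entering one of them has its head in $A$
and joins two different components, so it belongs to $B$. The $k$ cuts
therefore have total weight at most $w(B)<\tau k$, and we return the lightest.
\end{proof}

\subsection{Finding a Better Arborescence}\label{sec:resample}

We turn the $\tau$-flow into a random $1$-flow, and use its edges to replace
part of $T$. This needs two facts, whose proofs follow that of
Lemma~\ref{lem:resample}.

\begin{lemma}\label{lem:halve}
Given a $2\sigma$-flow $g$, we can sample a $\sigma$-flow with expectation
$g/2$ in time linear in the size of the network.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $H$ be a directed multigraph on $V$ with $2(n-1)$ edges, in which every cut
is entered by at least two edges. Then $H$ can be partitioned into two
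$s$-arborescences in $O(n^2)$ time.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
Let $f$ be the given flow, and let $L$ be the power of two with
$\tau\le L<2\tau$. Then $f+(L-\tau)f_T$ is an $L$-flow. Apply
Lemma~\ref{lem:halve} $\log_2L=O(\log n)$ times to obtain a $1$-flow $g$ with
$\Ex[g]=(f+(L-\tau)f_T)/L$. The set $F=\{e:g(e)=1\}$ contains exactly one edge
into each vertex other than $s$. Since $f(\partial^-(X^*))\le\lambda\le\tau$,
\[
  \Ex\,|F\cap\partial^-(X^*)|
  \ \le\ \frac{\tau+(L-\tau)\chi(T)}{L}
  \ =\ \chi(T)-\frac{\tau}{L}\bigl(\chi(T)-1\bigr)
  \ \le\ \frac{\chi(T)+1}{2}.
\]
Let $H=T+F$, keeping both copies of a shared edge. Every cut is entered by $T$.
If $T$ enters it only once, then $F$ enters it too, by Lemma~\ref{lem:cover}
applied to $g$. So Lemma~\ref{lem:split} partitions $H$ into two
$s$-arborescences. Let $T'$ be one of them, chosen by a fair coin. Each edge of
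$H$ lies in $T'$ with probability $1/2$, and hence
\[
  \Ex[\chi(T')]\ \le\ \frac12\Bigl(\chi(T)+\frac{\chi(T)+1}{2}\Bigr)
  \ =\ 1+\frac34\bigl(\chi(T)-1\bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
The net flow at every node is even, so every node meets an even number of arcs
with odd flow. Ignoring directions, partition these arcs into cycles. Orient
each cycle by a fair coin and push one unit around it, adding $1$ on forward
arcs and subtracting $1$ on backward arcs. The result is a $2\sigma$-flow with
expectation $g$, and all its values are even and non-negative. Divide it by
two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We grow an arborescence $Q$ on a vertex set $R$, starting from $R=\{s\}$, while
keeping every vertex reachable from $s$ in $H-Q$. As long as $R\ne V$, consider
the edges from $R$ to $V\setminus R$. Choose one, $e=(u,v)$, whose tail is
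farthest from $s$ in $H-Q$, and add $e$ to $Q$ and $v$ to $R$.

To see that reachability is preserved, let $Q$ and $R$ be as before this step,
and suppose that the set $Y$ of vertices unreachable in $H-Q-e$ is non-empty.
Then $e$ is the only edge of $H-Q$ entering $Y$. So $v\in Y$, and every vertex
of $Y$ is farther from $s$ than $u$ is. The cut $Y\setminus R$ contains $v$,
and it is entered by some edge $e'\ne e$ of $H$. The head of $e'$ is outside
$R$, so $e'\notin Q$. Thus $e'$ cannot enter $Y$, and its tail lies in
$Y\cap R$. This contradicts the choice of $e$.

In the end $Q$ is spanning. The other $n-1$ edges reach every vertex from $s$,
so they also form an $s$-arborescence. Each of the $n-1$ steps costs one
breadth-first search in $H$.
\end{proof}

\subsection{Compressing the Network}\label{sec:small}

It remains to connect the nodes $y_e$ to the sinks with few arcs, and to
compute the maximum flow using few nodes.

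\paragraph{Few arcs.}
View $T$ as undirected. Delete a centroid, that is, a vertex leaving components
of at most half the size, and recurse on the components. Let $U_c$ be the
subtree whose centroid was $c$. Every vertex lies in $O(\log n)$ of these
subtrees. For each $c$ and each $v\in U_c$, create a node $p_{v,c}$. If
$v\ne c$, let $t$ be the first edge on the tree path from $v$ to $c$, let $v'$
be its other end, and add infinite arcs from $p_{v,c}$ to $b_t$ and to
$p_{v',c}$. Then $p_{v,c}$ reaches exactly the sinks of the edges on that path.

For $e=(u,v)$, let $U_{c(e)}$ be the smallest of the subtrees containing both
$u$ and $v$. The vertex $c(e)$ lies on the tree path between $u$ and $v$. So
infinite arcs from $y_e$ to $p_{u,c(e)}$ and $p_{v,c(e)}$ let $y_e$ reach
exactly the sinks of $P(e)$. The network has $O(m+n\log n)$ arcs and is built
in $\tO(m)$ time.

\paragraph{Few nodes.}
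For the maxflow call only, merge all nodes $y_e$ having the same head $v$ and
the same $c=c(e)$ into one node. For each $e=(u,v)$ in this group, give the arc
to $p_{u,c}$ capacity $w(e)$. The merged network has $O(n\log n)$ nodes. It is
acyclic and carries at most $\tau(n-1)$ units, so $\tau n$ can stand for
infinity.

Any flow that obeys the original capacities also obeys the merged ones.
Conversely, take an integral flow in the merged network, and let $x_e\le w(e)$
be the amount on the arc to $p_{u,c}$. The merged node receives at most
$\sum_e w(e)$, summed over its group, so it sends at most $\sum_e(w(e)-x_e)$ to
$p_{v,c}$. Distribute this amount greedily over the group, giving $y_e$ at most
$w(e)-x_e$ of it. This yields an integral flow of the same value in the
original network. Hence one maxflow call on the merged network gives a maximum
flow of the original, and a search of its residual graph gives a minimum cut.
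This completes the proof of Lemma~\ref{lem:cutflow}, and with it the proof of
Theorem~\ref{thm:main}.

\end{document}
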